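\documentclass[11pt]{amsart}

\usepackage{amscd}
\usepackage{amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\newtheoremstyle{athm}{}{}{\itshape}{}{\scshape}{}{.5em}{\thmnote{#3}}
\theoremstyle{athm}
\newtheorem*{athm}{}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\hp}{\widehat{\mathfrak{p}}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\coker}{\mathrm{coker}}
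\newcommand{\tors}{\mathrm{Tor}_1^{\z}}
\newcommand{\Ki}{K_3^{\mathrm{ind}}}
\newcommand{\rr}{{R^\times}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\arr}{\rightarrow}
\newcommand{\larr}{\longrightarrow}
\newcommand{\se}{\subseteq}

\begin{document}
\title[The kernel in the Bloch-Wigner theorem]
{The kernel in the Bloch-Wigner theorem over rings with many units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the kernel of the map from the indecomposable $K_3$ to the Bloch
group for every commutative ring with many units, and for every local ring whose
residue field has more than nine elements. The answer comes from a presentation
of the indecomposable $K_3$ by lifted five-term relations. We show that the
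injectivity conjectured by Mirzaii and Mokari fails, even for reduced local
rings, and that the kernel is not determined by the group of roots of unity.
For truncated polynomial rings of large characteristic we compute it in closed form.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The indecomposable $K_3$ of a commutative ring $R$, written $\Ki(R)$, is the
quotient of Quillen's group $K_3(R)$ by the symbols $\{a,b,c\}$ with
$a,b,c\in\rr$. The Bloch-Wigner theorem compares it with the Bloch group $B(R)$,
a subgroup of the group $\ppp(R)$ defined by the five-term relation of the
dilogarithm. The theorem was first proved for algebraically closed fields of
characteristic zero \cite{bloch}, \cite{dupont-sah}. Suslin \cite{suslin}
extended it to all infinite fields $F$, in the form
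\[
0 \arr \tors(\mu(F),\mu(F))^\sim \arr \Ki(F) \arr B(F) \arr 0 .
\]

For a ring $R$ with many units, Mirzaii and Mokari \cite[Theorem 5.1]{mm}
obtained an exact sequence
\[
T_R \overset{\theta}{\larr} \Ki(R) \arr B(R) \arr 0,
\]
where $T_R$ is a torsion group that depends only on the group $\mu(R)$ of roots
of unity. They proved that $\theta$ is injective for domains, in which case $T_R$
is Suslin's group $\tors(\mu(R),\mu(R))^\sim$. Mirzaii
\cite[Theorem 6.1]{mirzaii} then treated local rings whose residue field $k$ has
more than nine elements. He excluded $|k|=16,32$ unless $R$ is a domain or
contains a field, and he proved injectivity when a homomorphism from $R$ to a
field is injective on $\mu(R)$.

These results leave the kernel of $\Ki(R)\arr B(R)$ undetermined in general.
Mirzaii and Mokari conjectured that $\theta$ is always injective
\cite[Remark 5.2(iii)]{mm}. Cuitun Coronado and Hutchinson ask whether Suslin's
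sequence holds for every local ring \cite[Introduction]{ch}.

In this article we find the kernel, with no condition on zero divisors or on
roots of unity. Choose a surjection $E\arr\rr$ with $E$ a torsion-free abelian
group, to be thought of as a group of logarithms. In Section \ref{sec-bloch} we
define a group $\hp(R,E)$ by generators and relations. Let $S(R)$ be the group
of integral combinations of five-term relations over $R$ in which all terms
cancel. Lifting such a combination to $E$ leaves an error term, and this gives an
explicit homomorphism $\partial:S(R)\arr T_R$. Our main result is the following.

\begin{athm}[{\bf Theorem \ref{main}.}]
Let $R$ be a ring with many units, or a local ring whose residue field has more
than nine elements. Then there are natural exact sequences
\begin{gather*}
0 \arr \Ki(R) \arr \hp(R,E) \arr (E\otimes E)_\sigma \arr K_2(R) \arr 0,\\
S(R) \overset{\partial}{\larr} T_R \overset{\theta}{\larr} \Ki(R) \arr \ppp(R)
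\arr (\rr\otimes\rr)_\sigma \arr K_2(R) \arr 0 .
\end{gather*}
In particular the kernel of $\Ki(R)\arr B(R)$ is $T_R/\partial S(R)$.
\end{athm}

The term $\partial S(R)$ is often nonzero, so the conjecture is false. For
large classes of rings we can say exactly when it holds.

\begin{athm}[{\bf Theorem \ref{injective}.}]
Let $R$ be a ring with many units.
\par {\rm (i)} If every finite subgroup of $\mu(R)$ is cyclic, then $\theta$ is injective.
\par {\rm (ii)} If $R$ has a nonzero nilpotent element of finite additive order,
then the kernel of $\theta$ is infinite.
\par {\rm (iii)} If $R$ is a $\q$-algebra or has positive characteristic, then
the converse of {\rm (i)} holds.
\end{athm}

No other group built from $\mu(R)$ can take the place of $T_R$. In
Example~\ref{reduced} we give two reduced local rings with isomorphic groups of
roots of unity for which the kernels of $\Ki\arr B$ have different finite orders.
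Thus the question of \cite{ch} about $\Ki$ also has a negative answer.

As an application of the main theorem, let $R=F[t]/(t^m)$, where $m\geq 2$ and
$F$ is a field of characteristic $p\geq 3(m-1)$ with more than nine elements. We
obtain the exact sequence
\[
0 \arr \tors(\mu(F),\mu(F))^\sim\oplus t^2R \arr \Ki(R) \arr B(R) \arr 0
\]
(Theorem \ref{truncated}).

The group $\hp(R,E)$ is modelled on the extended pre-Bloch groups of Neumann
\cite{neumann}, Goette and Zickert \cite{gz}, and Zickert \cite{zickert}. These
authors treat fields and extensions of $F^\times$ by $\z$, and obtain $\Ki$ for
$\C$ and for number fields. Our proof has two further ingredients. The first is a
null-homology of the Steinberg relation over $\z[t,1/t(1-t)]$. Universal
null-homotopies of this kind have been used before, for example in \cite{bt}. We
normalize ours so that the five-term relation holds exactly. The second is
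descent along a surjection from a domain, where the theorems of \cite{mm} and
\cite{mirzaii} apply. The idea of recovering $K$-theory from free or smooth
covers is well known \cite{keune}, \cite{em}.

For a general ring we describe $\ker\theta$ by generators and not by a closed
formula. We say nothing about residue fields with at most nine elements. For
the Bloch groups of local rings with residue field $\F_2$ or $\F_3$, see
\cite{h2}, \cite{h3}.

All rings are commutative with $1$. Homology has integral coefficients, tensor
products are over $\z$, and $C(G)$ is the normalized bar complex computing
$H_\ast(G)$. Differentials of complexes are written $d$. For commuting
$g_1,\dots,g_n\in G$, their Pontryagin product is
$\cc(g_1,\dots,g_n)\in H_n(G)$. Numbers in references to \cite{mm} and
\cite{mirzaii} are those of the arXiv versions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
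\section{Indecomposable $K_3$ and homology of general linear groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A ring $R$ has \emph{many units} if any finite family of surjective linear forms
on $R^2$ takes unit values at some common vector. Using the forms $x$ and
$y-c_ix$, we see that any $c_1,\dots,c_n\in R$ admit an element $c$ with all
$c-c_i$ invertible. Hence every nonzero $R$-algebra is infinite.

We call a nonzero ring \emph{admissible} if it has many units, or is local with
more than nine elements in its residue field. If $R$ is admissible and $P\arr R$
is a surjection such that all preimages of units are units, then $P$ is
admissible.

For an abelian group $A$ put
$(A\otimes A)_\sigma=A\otimes A/\lan a\otimes b+b\otimes a\ran$. For a ring $R$
put $R^\flat=\{t\in R: t,1-t\in\rr\}$. If $R$ is admissible, then $SK_1(R)=0$,
and by van der Kallen's theorem (\cite{vdk}, see also \cite[Section 1]{mm} and
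\cite{mirzaii}) the Steinberg symbol gives
\begin{equation}\label{k2}
K_2(R)\simeq (\rr\otimes\rr)_\sigma/\lan t\otimes(1-t): t\in R^\flat\ran .
\end{equation}

We call $R$ \emph{symbolic} if $SK_1(R)=0$ and $K_2(R)$ is generated by Steinberg
symbols. Let $\Dec(R)\se H_3(\GL(R))$ be generated by $H_3(\GL_1(R))$ and by the
classes $\cc(g_1,g_2,g_3)$ of diagonal matrices.

\begin{lem}\label{hurewicz}
For a symbolic ring $R$, the Hurewicz maps induce isomorphisms
\[
K_2(R)\simeq H_2(\GL(R))/H_2(\GL_1(R)),\qquad \Ki(R)\simeq H_3(\GL(R))/\Dec(R).
\]
The class $\cc(\diag(a,1),\diag(1,b))$ corresponds, up to a fixed sign, to $\{a,b\}$.
\end{lem}
\begin{proof}
Direct sum gives an equivalence $B\GL(R)^+\simeq B\SL(R)^+\times B\rr$, and
$B\SL(R)^+$ is simply connected. This gives the first isomorphism, and also
\[
H_3(\GL(R))=H_3(\SL(R))\oplus (K_2(R)\otimes\rr)\oplus H_3(\rr).
\]
A Steinberg symbol is a class $\cc(g,h)$ with $g,h$ diagonal, so the last two
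summands lie in $\Dec(R)$. The first summand is $K_3(R)/\{-1\}K_2(R)$
\cite[Corollary 5.2]{suslin}. It remains to find the projection to this summand
of $\cc(g_1,g_2,g_3)$, for diagonal $g_i$.

The $g_i$ define a sum of characters $L_1\oplus\dots\oplus L_k$ of $\z^3$, hence a
map $(S^1)^3\arr B\GL(R)^+$. Its projection to $B\SL(R)^+$ is
$\sum(L_i-1)-(\prod L_i-1)$. A simply connected infinite loop space has the same
third homology as its spectrum, both being $\pi_3/\eta\pi_2$. So we may compute
stably, where the top cell of the torus splits off. Write a character as
$L=L_aL_bL_c$, where $a,b,c$ are its values on the basis of $\z^3$. On the top
cell, $L-1$ agrees with $(L_a-1)(L_b-1)(L_c-1)$, which gives $\{a,b,c\}$. Thus
the projection is a sum of symbols. Every symbol occurs, since $L_aL_b\oplus L_c$
gives $-\{a,b,c\}$. The same computation on $(S^1)^2$ proves the last assertion.
\end{proof}

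From now on we identify $\Ki(R)$ with $H_3(\GL(R))/\Dec(R)$.

\begin{rem}
In \cite{mm} the group $\Dec(R)$ is called $j(M)+N$, and the identification is
written using $g\mapsto\diag(\det g^{-1},g)$. That map does not kill
$H_3(\GL_1(R))$. The identification needed in the proof given there is the one
above, induced by $\SL(R)\se\GL(R)$. This is why we have included a proof.
\end{rem}

Our universal examples are the rings
\[
U_n=\z[t_1,\dots,t_n]\big[t_i^{-1},(1-t_i)^{-1},(t_i-t_j)^{-1}: i\neq j\big].
\]

\begin{lem}\label{universal}
The ring $U_n$ is symbolic, and $K_3(\z)\arr\Ki(U_n)$ is surjective.
\end{lem}
\begin{proof}
We obtain $U_n$ from $U_{n-1}[t_n]$ by inverting the elements $t_n-s$, for
$s=0,1,t_1,\dots,t_{n-1}$. The differences of these $s$ are units. Localization
and homotopy invariance \cite{quillen1} give
\[
K_i(U_n)=K_i(U_{n-1})\oplus\bigoplus_s\,\{t_n-s\}\cdot K_{i-1}(U_{n-1}).
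\]
So the ring $K_\ast(U_n)$ is generated by $K_\ast(\z)$ and units. Finally
$K_1(\z)$ and $K_2(\z)$ are generated by $\{-1\}$ and $\{-1,-1\}$.
\end{proof}

We will also use Quillen's additivity theorem \cite{quillen2}. Over any ring, a
block triangular representation of a group $G$ and its block diagonal part induce
the same map $H_\ast(G)\arr H_\ast(\GL(R))$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monomial matrices and the group $T_R$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A$ be an abelian group and write $C(A)=\z\oplus\tilde C(A)$, with
$\tilde C(A)$ in positive degrees. The group $\Sigma_2=\{1,\sigma\}$ acts on
$C(A)\otimes C(A)$ by the flip with the Koszul sign. Let a subscript $h\Sigma_2$
denote the tensor product over $\Sigma_2$ with the bar resolution. Shuffle maps
give a natural quasi-isomorphism from $(C(A)\otimes C(A))_{h\Sigma_2}$ to
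$C(A^2\rtimes\Sigma_2)$. Put
\[
\MM(A)=(\tilde C(A)\otimes\tilde C(A))_{h\Sigma_2}.
\]
For $n>0$ we obtain
\begin{equation}\label{split}
H_n(A^2\rtimes\Sigma_2)=H_n(\Sigma_2)\oplus H_n(A)\oplus H_n(\MM(A)).
\end{equation}
The complex $\MM(A)$ begins in degree two, and $H_2(\MM(A))=(A\otimes A)_\sigma$.
Under \eqref{split}, the cycle $[a]\otimes[b]$ represents $\cc((a,1),(1,b))$. Define
\[
T(A)=\coker\big(A\otimes H_2(A)\arr H_3(\MM(A))\big).
\]
By \eqref{split}, $T_R:=T(\rr)$ is the group of that name in \cite[Section 4]{mm}.
The computation made there applies to any $A$ and gives the exact sequence
\begin{equation}\label{TA}
0\arr\tors(A,A)_\sigma\arr T(A)\arr H_1(\Sigma_2,A\otimes A)\arr 0 .
\end{equation}
The last term depends only on the $2$-primary torsion of $A$
\cite[Lemma 4.1]{mm}. Hence $T(A)$ is the direct sum, over primes $\ell$, of the
$\ell$-primary groups $T(A[\ell^\infty])$. It vanishes when $A$ is torsion-free.

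Let $R$ be symbolic. The inclusion of the monomial group
$\GM_2(R)=(\rr)^2\rtimes\Sigma_2$ in $\GL(R)$ induces
\[
\theta:T_R\arr\Ki(R).
\]
The image of $H_3(\GM_2(R))$ in $\Ki(R)$ is exactly $\theta(T_R)$. Indeed, the
transposition matrix is conjugate to a triangular matrix with diagonal $(1,-1)$,
so by additivity $H_3(\Sigma_2)$ maps into $\Dec(R)$.

Now let $\pi:E\arr A$ be a surjection with $E$ torsion-free, written additively,
and let $N=\ker\pi$. Put
\[
(N\otimes E)_\sigma=N\otimes E/\lan x\otimes y+y\otimes x: x,y\in N\ran,
\]
and let $\delta:(N\otimes E)_\sigma\arr(E\otimes E)_\sigma$ be the natural map.

\begin{lem}\label{relative}
Let $\LL$ be the kernel of $\MM(E)\arr\MM(A)$. Then
$H_2(\LL)\simeq(N\otimes E)_\sigma$. For $u,v\in E$ and $x,y\in N$, the cycles
\[
([u+x]-[u])\otimes[v],\qquad [u]\otimes([v+y]-[v])
\]
correspond to $x\otimes v$ and $-y\otimes u$. The connecting homomorphism induces
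an isomorphism $T(A)\simeq\ker\delta$.
\end{lem}
\begin{proof}
Let $L=\ker(\tilde C(E)\arr\tilde C(A))$. The map $H_2(E)\arr H_2(A)$ is
surjective, both groups being exterior squares. So $H_1(L)=N$, with $[u+x]-[u]$
representing $x$. The kernel of $\tilde C(E)^{\otimes2}\arr\tilde C(A)^{\otimes2}$
is the sum of $L\otimes\tilde C(E)$ and $\tilde C(E)\otimes L$, whose intersection
is $L\otimes L$. These complexes begin in degree two. Therefore $H_2(\LL)$ is the
group of $\Sigma_2$-coinvariants of
\[
\coker\big(N\otimes N\arr(N\otimes E)\oplus(E\otimes N)\big),
\]
which is $(N\otimes E)_\sigma$. Next consider the exact sequence
\[
H_3(\MM(E))\arr H_3(\MM(A))\arr(N\otimes E)_\sigma
\overset{\delta}{\larr}(E\otimes E)_\sigma .
\]
Since $T(E)=0$, the first group is generated by $E\otimes H_2(E)$. Its image is
therefore that of $A\otimes H_2(A)$.
\end{proof}

We identify $T(A)$ with $\ker\delta$ by \emph{minus} the connecting homomorphism.
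For $a,b\in A$ of order dividing $n$, with lifts $u,v\in E$, put
\[
\lan a,n,b\ran=nu\otimes v+nv\otimes u\in T(A).
\]
This does not depend on the lifts. It is symmetric and biadditive in $a$ and $b$.

\begin{cor}\label{sym}
Let $V$ be a subgroup of $A$.
\par {\rm (i)} The map $T(V)\arr T(A)$ is injective.
\par {\rm (ii)} If $V$ is killed by a prime $p$, then $a\cdot b\mapsto\lan a,p,b\ran$
embeds $\Sym^2_{\F_p}V$ in $T(V)$. For odd $p$ this map is an isomorphism.
\end{cor}
\begin{proof}
(i) Since $N$ is flat, $N\otimes\pi^{-1}(V)$ embeds in $N\otimes E$. We divide
both groups by the same subgroup.

(ii) We may assume $V=E/pE$, where $E$ is free with basis $e_1,\dots,e_k$. Then
$(N\otimes E)_\sigma$ splits according to the pairs $i\leq j$. For $i<j$, the
kernel of $\delta$ on the summand has order $p$ and is generated by
$pe_i\otimes e_j+pe_j\otimes e_i$. For $i=j$, the summand is $\z/2p$, generated by
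$pe_i\otimes e_i$, and $\delta$ is multiplication by $p$ into $\z/2$. The claims follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bloch group and extended Bloch group}\label{sec-bloch}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $R^{\flat\flat}$ be the set of pairs $(a,b)$ in $R^\flat$ with $a-b\in\rr$.
For such a pair put
\[
(z_0,\dots,z_4)=\Big(a,\,b,\,\frac ba,\,\frac{1-a^{-1}}{1-b^{-1}},\,\frac{1-a}{1-b}\Big),
\qquad F(a,b)=\sum_{i=0}^4(-1)^i[z_i].
\]
Define $S(R)$ and the pre-Bloch group $\ppp(R)$ by the exact sequence
\[
0\arr S(R)\arr\z[R^{\flat\flat}]\overset{F}{\larr}\z[R^\flat]\arr\ppp(R)\arr 0 .
\]
The Bloch group $B(R)$ is the kernel of
$\lambda:\ppp(R)\arr(\rr\otimes\rr)_\sigma$, $[t]\mapsto t\otimes(1-t)$.

We recall how $B(R)$ is related to homology. A \emph{line} in $R^2$ is the span of
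a column of an invertible matrix. Let $X_n$ be the set of $(n+1)$-tuples of
pairwise complementary lines. Let $D(R)$ be the total complex of the bar complex
of $\GL_2(R)$ with coefficients in the complex $\z[X_\bullet]$. The augmentation
of $\z[X_\bullet]$ gives a chain map $\alpha:D(R)\arr C(\GL_2(R))$.

Write $\infty=Re_1$ and $0=Re_2$. Every orbit in $X_3$ contains exactly one tuple
\[
x(t)=(\infty,0,R(e_1+e_2),R(e_1+te_2)),\qquad t\in R^\flat .
\]
Projecting to $\z[X_3]_{\GL_2(R)}$ and sending $x(t)$ to $[t]$ defines
$\kappa:D_3(R)\arr\ppp(R)$, which vanishes on boundaries. We use the known
Bloch-Wigner theorems in the following form. See \cite{suslin},
\cite[Theorems 3.1 and 5.1]{mm} and \cite[Theorem 6.1]{mirzaii}.

\begin{thm}[Suslin, Mirzaii-Mokari, Mirzaii]\label{known}
Let $R$ be a ring with many units, or a local domain whose residue field has more
than nine elements. There is a surjection $\gamma:\Ki(R)\arr B(R)$ with kernel
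$\theta(T_R)$, such that $\gamma(\alpha z)=\kappa(z)$ for every $3$-cycle $z$ of
$D(R)$. If $R$ is a domain, then $\theta$ is injective.
\end{thm}

Now fix a surjection $\pi:E\arr\rr$ with $E$ torsion-free and kernel $N$. A
\emph{flattening} is a pair $(u,v)\in E^2$ with $\pi(u)+\pi(v)=1$ in $R$. Let
$\widehat Q$ be the abelian group generated by the group $(N\otimes E)_\sigma$ and
by one symbol $[u,v]$ for each flattening, subject to the relations
\begin{equation}\label{shift}
[u+x,v]=[u,v]+x\otimes v,\qquad [u,v+y]=[u,v]-y\otimes u\qquad(x,y\in N).
\end{equation}
For $(a,b)\in R^{\flat\flat}$, choose a lift $\mathbf e=(u,v,u',v',w)\in E^5$ of
$(a,1-a,b,1-b,a-b)$ and put
\begin{multline}\label{lifted}
\widehat F(a,b)=\sum_{i=0}^4(-1)^i[u_i,v_i]=[u,v]-[u',v']+[u'-u,\,w-u]\\
-[u'-u+v-v',\,w-u-v']+[v-v',\,w-v'].
\end{multline}
Each $(u_i,v_i)$ is a flattening with $\pi(u_i)=z_i$. This is the lifted five-term
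relation of \cite{neumann} and \cite{zickert}.

\begin{lem}\label{Qhat}
The sequence $0\arr(N\otimes E)_\sigma\arr\widehat Q\arr\z[R^\flat]\arr0$ is exact,
where $[u,v]\mapsto[\pi(u)]$. The element $\widehat F(a,b)$ does not depend on
$\mathbf e$. It is killed by the homomorphism
$\hat\lambda:\widehat Q\arr(E\otimes E)_\sigma$ that extends $\delta$ and sends
$[u,v]$ to $u\otimes v$.
\end{lem}
\begin{proof}
Choose one flattening $(u_t,v_t)$ over each $t\in R^\flat$. The formula
\begin{equation}\label{retract}
[u_t+x,v_t+y]\mapsto x\otimes v_t-y\otimes u_t+x\otimes y
\end{equation}
respects \eqref{shift}, because $x\otimes y=-y\otimes x$ for $x,y\in N$. It defines
a retraction of $\widehat Q$ onto $(N\otimes E)_\sigma$, and exactness follows.

Regard $u_i$, $v_i$, $u$ and $r=v-v'$ as linear functions of $\mathbf e$. Expanding gives
\[
\Phi(\mathbf e,\mathbf e'):=\sum(-1)^iu_i(\mathbf e)\otimes v_i(\mathbf e')
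=u(\mathbf e)\otimes r(\mathbf e')+r(\mathbf e)\otimes u(\mathbf e').
\]
Hence $\hat\lambda\widehat F(a,b)=0$. Replacing $\mathbf e$ by $\mathbf e+\mathbf x$,
with $\mathbf x\in N^5$, changes $\widehat F(a,b)$ by
$\Phi(\mathbf x,\mathbf e)-\Phi(\mathbf e,\mathbf x)^{\rm op}+\Phi(\mathbf x,\mathbf x)$,
where ${\rm op}$ interchanges the tensor factors. The first two terms cancel, and
the third is zero in $(N\otimes E)_\sigma$.
\end{proof}

Define the \emph{extended pre-Bloch group} and the \emph{extended Bloch group} by
\[
\hp(R,E)=\widehat Q/\lan\widehat F(a,b)\ran,\qquad
\hB(R,E)=\ker\big(\hat\lambda:\hp(R,E)\arr(E\otimes E)_\sigma\big).
\]
By Lemma \ref{Qhat}, $\widehat F$ maps $S(R)$ into $\ker\delta=T_R$. This is the map
\[
\partial:S(R)\arr T_R .
\]
To compute it, apply \eqref{retract} to each term of \eqref{lifted} and add. It
does not depend on $E$, since the fibre product of two choices of $E$ is a third.

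\begin{lem}\label{Bhat}
The sequence $S(R)\overset{\partial}{\larr}T_R\arr\hB(R,E)\arr B(R)\arr0$ is exact.
If $R$ is admissible, the cokernel of $\hat\lambda$ is $K_2(R)$.
\end{lem}
\begin{proof}
By Lemma \ref{Qhat}, the surjection $\hp(R,E)\arr\ppp(R)$ has kernel
$(N\otimes E)_\sigma/\partial S(R)$. Also $\coker\,\delta=(\rr\otimes\rr)_\sigma$.
The snake lemma and \eqref{k2} give both claims.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flattenings and relative homology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{pair} $(R,E)$ consists of a symbolic ring $R$, a torsion-free abelian
group $E$ and a homomorphism $\pi:E\arr\rr$. We call the pair \emph{admissible} if
$R$ is admissible and $\pi$ is surjective. Put
$\KK(R)=C(\GL(R))/C(\GL_1(R))$, and let $f$ be the composite
\[
\MM(E)\arr\MM(\rr)\arr C(\GM_2(R))\arr\KK(R).
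\]
Let $\CC(R,E)$ be the cone of $f$. Thus $\CC_n=\KK_n\oplus\MM_{n-1}$ and
$d(c,m)=(dc-f(m),-dm)$. Let $\HH(R,E)$ be the quotient of $H_3(\CC(R,E))$ by the
image of $\Dec(R)$.

The determinant splits the inclusion of $\GL_1(R)$. Since $T(E)=0$, the image of
$H_3(\MM(E))$ in $H_3(\KK(R))$ lies in that of $\Dec(R)$. So Lemma \ref{hurewicz}
gives a natural exact sequence
\begin{equation}\label{Hseq}
0\arr\Ki(R)\arr\HH(R,E)\arr(E\otimes E)_\sigma\arr K_2(R).
\end{equation}
If $\pi$ is surjective, then so is the last map, and
\begin{equation}\label{conn}
H_i(\CC(R,E))=0\qquad\text{for } i\leq2 .
\end{equation}

\begin{prp}\label{psi}
For admissible pairs there is a natural homomorphism
$\psi:\hp(R,E)\arr\HH(R,E)$ that commutes with the maps to $(E\otimes E)_\sigma$
and induces $\theta$ on $T_R$.
\end{prp}
\begin{proof}
Consider the pair $(U_1,\z^2)$, where the basis vectors $e_1,e_2$ map to $t_1$ and
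$1-t_1$. By the Steinberg relation and \eqref{Hseq}, the element $e_1\otimes e_2$
lifts to some $\beta\in\HH(U_1,\z^2)$. A flattening $(u,v)$ in a pair $(R,E)$ is the
same as a morphism $(U_1,\z^2)\arr(R,E)$. Let $\beta(u,v)$ be the image of $\beta$.

The universal case of \eqref{lifted} is the pair $(U_2,\z^5)$. There
$\sum(-1)^i\beta(u_i,v_i)$ maps to zero in $(\z^5\otimes\z^5)_\sigma$. By
\eqref{Hseq} and Lemma \ref{universal}, it is the image of some $k\in K_3(\z)$. The
five signs add up to $1$. So after replacing $\beta$ by $\beta-k$ we have
\begin{equation}\label{beta5}
\sum(-1)^i\beta(u_i,v_i)=0
\end{equation}
in the universal case, and hence in every pair.

Represent $\beta$ by a cycle $(c,[e_1]\otimes[e_2])$ with $c\in C_3(\GL(U_1))$. For
$t\in R^\flat$, let $c(t)$ be the image of $c$ under $t_1\mapsto t$. Define
\[
\psi[u,v]=\beta(u,v)=\big(c(\pi(u)),[u]\otimes[v]\big).
\]
On $(N\otimes E)_\sigma=H_2(\LL)$ define $\psi$ by $m\mapsto(0,m)$, which makes sense
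because $f(\LL)=0$. The chain $c(\pi(u))$ does not change when $u$ or $v$ is
shifted by an element of $N$. So the relations \eqref{shift} follow from
Lemma~\ref{relative}. The relations $\widehat F(a,b)=0$ follow from \eqref{beta5}.

Finally let $y\in\MM_3(E)$ lift a cycle of $\MM(\rr)$. The corresponding element of
$\ker\delta$ is $-dy$, and $(0,-dy)=(f(y),0)+d(0,y)$. So $\psi$ induces $\theta$ on $T_R$.
\end{proof}

In particular $\psi$ maps $\hB(R,E)$ to $\Ki(R)$. We next compare it with $\gamma$.
Let $T_2\se B_2$ be the diagonal and upper triangular subgroups of $\GL_2$. We
embed $C(T_2)$ in $D$ using the line $\infty$. The coinvariants of $H_2(T_2(R))$
under $\Sigma_2$ are
\[
H_2(T_2(R))_\sigma={\textstyle\bigwedge^2}\rr\oplus(\rr\otimes\rr)_\sigma .
\]

\begin{lem}\label{chase}
Let $U=U_3$ and $t=t_1$. There is a chain $z\in D_3(U)$ such that
$\kappa(z)=\pm[t]$, the boundary $dz$ lies in $C_2(T_2(U))$, and the class of $dz$
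in $H_2(T_2(U))_\sigma$ is $\big(-t\wedge(1-t),\,t\otimes(1-t)\big)$.
\end{lem}
\begin{proof}
All matrix groups in this proof are over $U$. We first show that
$H_i(T_2)\simeq H_i(B_2)$ for $i\leq2$, using $B_2=U\rtimes T_2$. The element
$\diag(t,1)$ acts on $U$ as $t$, and $t-1$ is a unit, so $H_\ast(T_2,U)=0$. The
group $H_0(T_2,\bigwedge^2U)$ is a quotient of the ring
$U\otimes U/(a\otimes a-1:a\in U^\times)$. Put $s_i=t_i\otimes1$ in this ring. The
identity $1\otimes t_i+1\otimes(1-t_i)=1$ becomes $s_i^{-1}+(1-s_i)^{-1}=1$, that
is, $s_i^2-s_i+1=0$. The differences $s_i-s_j$ are units, so $s_1+s_2=1=s_1+s_3$.
Then the unit $s_2-s_3$ is zero, and the ring is zero. This proves the claim.

Filter $D(U)$ by the index $n$ of $X_n$. By Shapiro's lemma, the first three
columns of the resulting spectral sequence $\mathsf E^1$ are the homology of
$B_2$, of $T_2$ and of the scalar matrices. The differentials between them are
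induced by $\pm(1-\sigma)$ and by the inclusion of the scalars, and
$d^1_{3,0}=0$. Hence $\mathsf E^2_{1,1}=\mathsf E^2_{2,1}=0$ and
$\mathsf E^3_{0,2}=H_2(T_2)_\sigma$. So $x(t)$ survives to $\mathsf E^3$. It is
therefore the leading term of a chain whose boundary lies in $C_2(T_2)$ and
represents $d^3[t]$.

Over an infinite field one has $d^3[t]=\pm(t\wedge(1-t),-t\otimes(1-t))$
\cite[Lemma 2.4]{suslin}, \cite[Section 1]{mirzaii}. The ring $U$ is factorial, so
$U^\times$ is a direct summand of the multiplicative group of its fraction field.
Thus the same formula holds over $U$.
\end{proof}

\begin{prp}\label{compare}
Let $(R,E)$ be an admissible pair with $R$ as in Theorem~\ref{known}. Up to a fixed
sign, $\gamma\circ\psi:\hB(R,E)\arr B(R)$ is the natural projection.
\end{prp}
\begin{proof}
For a symbolic ring $R'$, let $\mathfrak q(R')$ be the relative group
$H_3(\GL(R'),\GM_2(R'))$ modulo the image of $\Dec(R')$. It contains
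$\Ki(R')/\theta(T_{R'})$. The natural map $\HH(R,E)\arr\mathfrak q(R)$ kills
$\psi((N\otimes E)_\sigma)$ and sends $\psi[u,v]$ to the class of $c(\pi(u))$.

Work first over $U=U_3$, with $t=t_1$. The boundary of $c(t)$ is the standard cycle
for $\cc(\diag(t,1),\diag(1,1-t))$ plus a cycle of $\GL_1(U)$. Applying the
determinant shows that the latter represents $-t\wedge(1-t)$. So $dc(t)$ and the
cycle $dz$ of Lemma \ref{chase} have the same class in $H_2(T_2(U))_\sigma$, hence
in $H_2(\GM_2(U))$. Thus $\alpha z-c(t)$ comes from $\Ki(U)$. By
Lemma~\ref{universal} there is $k\in K_3(\z)$ with
\begin{equation}\label{const}
\alpha z=c(t)+k\qquad\text{in }\mathfrak q(U).
\end{equation}
Since $R$ is admissible, each $t\in R^\flat$ is the image of $t_1$ under some
homomorphism $U\arr R$. Choose one, and let $z(t)$ be the image of $z$.

Let $D'\se D(R)$ be the subcomplex formed with the group $\GM_2(R)$ and the tuples
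$\infty$, $0$, $(\infty,0)$, $(0,\infty)$. Then $\kappa(D'_3)=0$ and
$\alpha(D')\se C(\GM_2(R))$. The map $H_2(T_2(R))\arr H_2(D')$ factors through
$H_2(T_2(R))_\sigma$.

Now let $\xi=\sum n_i[a_i]\in\z[R^\flat]$ represent an element of $B(R)$. By
Lemma~\ref{chase}, $\sum n_i\,dz(a_i)=dy$ for some $y\in D'_3$. Then
$\sum n_iz(a_i)-y$ is a cycle on which $\kappa$ takes the value $\pm\xi$.
Theorem~\ref{known} and \eqref{const} show that
\[
\sum n_i\,c(a_i)+\Big(\sum n_i\Big)k\ \in\ \mathfrak q(R)
\]
lies in $\Ki(R)/\theta(T_R)$, and that the isomorphism induced by $\gamma$ sends it
to $\pm\xi$. Apply this to a five-term relation $\xi=F(a,b)$. Here $\sum n_i=1$, the
class of $\xi$ in $B(R)$ is zero, and $\sum n_ic(a_i)=0$ by \eqref{beta5}. So $k=0$
in $\mathfrak q(R)$, and the proposition follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The extended Bloch-Wigner exact sequence}
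%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove the main theorem.

\begin{thm}\label{main}
Let $R$ be a ring with many units, or a local ring whose residue field has more
than nine elements. Let $E\arr\rr$ be a surjection with $E$ torsion-free. Then
$\psi$ induces an isomorphism $\hB(R,E)\simeq\Ki(R)$, and there are natural exact
sequences
\begin{gather*}
0 \arr \Ki(R) \arr \hp(R,E) \overset{\hat\lambda}{\larr} (E\otimes E)_\sigma \arr K_2(R) \arr 0,\\
S(R) \overset{\partial}{\larr} T_R \overset{\theta}{\larr} \Ki(R) \arr \ppp(R)
\overset{\lambda}{\larr} (\rr\otimes\rr)_\sigma \arr K_2(R) \arr 0 .
\end{gather*}
For the rings of Theorem~\ref{known}, the map $\Ki(R)\arr\ppp(R)$ is $\pm\gamma$.
\end{thm}
\begin{proof}
By Lemma \ref{Bhat}, the sequence \eqref{Hseq} and Propositions \ref{psi} and
\ref{compare}, it is enough to show that $\psi:\hp(R,E)\arr\HH(R,E)$ is bijective
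for every admissible pair.

\emph{Step 1: domains.} If $R$ is a domain, we have a commutative diagram with
exact rows
\[
\begin{CD}
@. T_R @>>> \hB(R,E) @>>> B(R) @>>> 0\\
@. @| @VV{\psi}V @VV{\pm1}V\\
0 @>>> T_R @>{\theta}>> \Ki(R) @>{\gamma}>> B(R) @>>> 0 .
\end{CD}
\]
So the middle map is bijective. The groups $\hp(R,E)$ and $\HH(R,E)$ have the same
image in $(E\otimes E)_\sigma$, namely the kernel of the map to $K_2(R)$. Hence
$\psi$ is bijective.

\emph{Step 2: a resolution.} Let $(R,E)$ be any admissible pair. Choose a
polynomial ring over $\z$ that surjects onto $R$, and invert all its elements that
map to units. We obtain a domain $P_0$ and a surjection $P_0\arr R$ under which
preimages of units are units. Choose a free abelian group $E_0$ surjecting onto
$E\times_{\rr}P_0^\times$. Form the fibre powers with $n+1$ factors
\[
P_n=P_0\times_R\dots\times_RP_0,\qquad E_n=E_0\times_E\dots\times_EE_0 .
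\]
Each $P_n$ is admissible, each $E_n$ is torsion-free, and $E_n\arr P_n^\times$ is
surjective. So $(P_\bullet,E_\bullet)$ is a simplicial admissible pair.

The map $\GL(P_0)\arr\GL(R)$ is surjective, and $\GL(P_n)$ is its fibre power. The
fibre powers of a surjection of sets $Y_0\arr Y$ give a resolution $\z[Y_\bullet]$
of $\z[Y]$. In each degree, $\CC(R,E)$ is a finite direct sum of natural direct
summands of groups $\z[\GL(R)^i]$ and $\z[E^j]$. Therefore
$\CC(P_\bullet,E_\bullet)$ is a resolution of $\CC(R,E)$ in each degree. We obtain a
spectral sequence
\[
H_j(\CC(P_i,E_i))\Longrightarrow H_{i+j}(\CC(R,E)).
\]
By \eqref{conn} its rows $j\leq2$ vanish. So $H_3(\CC(R,E))$ is the cokernel of the
difference $d_0-d_1$ of the two face maps on $H_3$. Classes of diagonal matrices
lift from $R$ to $P_0$, so we get an exact sequence
\begin{equation}\label{descent}
\HH(P_1,E_1)\xrightarrow{\,d_0-d_1\,}\HH(P_0,E_0)\arr\HH(R,E)\arr0 .
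\end{equation}

\emph{Step 3: descent.} By Step 1 and \eqref{descent}, $\psi$ is surjective for
$(R,E)$. This holds for every admissible pair, in particular for $(P_1,E_1)$.

The map $\hp(P_0,E_0)\arr\hp(R,E)$ is surjective. Indeed, an element $x\in N$ lifts
to an element of $E_0$ over $(x,1)$. For a flattening $(u,v)$, lift $\pi(u)$ to
$a\in P_0$, and take elements of $E_0$ over $(u,a)$ and $(v,1-a)$.

Now suppose $\psi(\xi)=0$, and lift $\xi$ to $\xi_0\in\hp(P_0,E_0)$. By
\eqref{descent} and the surjectivity of $\psi$ for $(P_1,E_1)$, we have
$\psi(\xi_0)=(d_0-d_1)\psi(\xi_1)$ for some $\xi_1\in\hp(P_1,E_1)$. Step~1 gives
$\xi_0=(d_0-d_1)\xi_1$. The two face maps agree after passing to $(R,E)$, so $\xi=0$.
\end{proof}

\begin{rem}
(i) The theorem includes all local rings with residue field $\F_{16}$ or
$\F_{32}$. For these, even the exactness of $T_R\arr\Ki(R)\arr B(R)\arr0$ required
an extra hypothesis in \cite{mirzaii}.
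\par (ii) Let $R=F$ be an infinite field and $N=\z$. Then
$(N\otimes E)_\sigma=E/2\z$, and Zickert shows that the relations \eqref{shift}
follow from the lifted five-term relations \cite[Section 3]{zickert}. So
$\hB(F,E)$ is his group $\widehat{\mathcal B}_E(F)$. Theorem~\ref{main} identifies
it with $\Ki(F)$ for every infinite field and every torsion-free extension $E$ of
$F^\times$ by $\z$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Roots of unity and the injectivity of $\theta$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $R$ is admissible. Fix $n\geq 2$, put $G=\z/n$, and let $\omega$ be a
generator of $H_3(G)$. A matrix $g\in\GL(R)$ with $g^n=1$ defines a representation
of $G$. Let $q(g)\in\Ki(R)$ be the image of $\omega$. It is killed by $n$.

\begin{lem}\label{q}
For a suitable $\omega$, independent of $R$, the following hold.
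\par {\rm (i)} $q$ is invariant under conjugation, and $q(g^k)=k^2q(g)$.
\par {\rm (ii)} If $g$ is block triangular, $q(g)$ depends only on the diagonal blocks.
\par {\rm (iii)} If $\det g=1$, then $q(g\oplus g')=q(g)+q(g')$.
\par {\rm (iv)} $q(\diag(a_1,\dots,a_r))=\sum_{i<j}\theta\lan a_i,n,a_j\ran$.
\end{lem}
\begin{proof}
Multiplication by $k$ acts on $H_3(G)$ as $k^2$, which gives (i). Part (ii) is
Quillen's additivity theorem. For (iii), the only mixed K\"unneth term of
$H_3(\SL(R)\times\GL(R))$ is $K_2(R)\otimes\rr$, and it maps into $\Dec(R)$.

For (iv), decompose the diagonal image of $\omega$ in $H_3(G^r)$ by the K\"unneth
formula. The terms involving one or three factors map into $\Dec(R)$, so we may
take $r=2$. The component of the diagonal image of $\omega$ in $\tors(G,G)$ is a
generator, because the square of a generator of $H^2(G,\z)$ generates $H^4(G,\z)$.
Consider the universal case, where $a_1,a_2$ is a basis of $A=G^2$. By \eqref{TA},
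the image of this component generates the kernel of $T(A)\arr T(G)\oplus T(G)$,
which is cyclic of order $n$. By Lemma~\ref{relative} with $E=\z^2$, this kernel
is also generated by $\lan a_1,n,a_2\ran$. We choose $\omega$ so that the two
generators agree.
\end{proof}

For a monic polynomial $\phi\in R[Y]$, let $Y_\phi$ be the matrix of multiplication
by $Y$ on $R[Y]/(\phi)$, that is, the companion matrix. The matrix $Y_{\phi\phi'}$
is conjugate to a block triangular matrix with diagonal blocks $Y_\phi$ and $Y_{\phi'}$.

\begin{prp}\label{relation}
Let $a,b\in R$ satisfy $(a-1)(b-1)=0$ and $\sum_{i=0}^{n-1}(ab)^i=0$. Then
$a^n=b^n=1$ and $\theta\lan a,n,b\ran=0$.
\end{prp}
\begin{proof}
The polynomial $\phi=(Y-a)(Y-b)=(Y-1)(Y-ab)$ divides $Y^n-1$. So $a^n=b^n=1$ and
$Y_\phi^n=1$. The two factorizations of $\phi$ and Lemma~\ref{q} give
$\theta\lan a,n,b\ran=q(Y_\phi)=\theta\lan1,n,ab\ran=0$.
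\end{proof}

\begin{exa}
Let $R$ have prime characteristic $p$, and let $\epsilon\neq0$ satisfy
$\epsilon^2=0$. Take $a=1+\epsilon$ and $b=1-\epsilon$. Then
$\lan a,p,b\ran=-\lan a,p,a\ran$ is nonzero by Corollary~\ref{sym}, and $\theta$
kills it. So the conjecture of Mirzaii and Mokari already fails for the dual
numbers over any infinite field of positive characteristic.
\end{exa}

\begin{exa}\label{reduced}
Let $p$ be an odd prime and $\zeta$ a primitive $p$-th root of unity. Put
$\mathcal O_0=\z[x]_{(p)}$ and $\mathcal O=\mathcal O_0[\zeta]$. The ring
$\mathcal O$ is a discrete valuation ring with uniformizer $\varpi=\zeta-1$ and
residue field $\F_p(x)$, and $\mu(\mathcal O)=\pm\lan\zeta\ran$. Put
\[
a=(\zeta,1,\zeta),\qquad b=(1,\zeta,\zeta),\qquad R_1=\mathcal O_0[a,b]\se\mathcal O^3 .
\]
Let $R_2\se\mathcal O^2$ be the projection of $R_1$ to the first two coordinates.
Both rings are quotients of $\mathcal O_0[(\z/p)^2]$. So they are reduced local rings
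with infinite residue field, and they have many units.

Modulo $\varpi^2$, every element of $R_1$ has the form
$(r+r'\varpi,\,r+r''\varpi,\,r+(r'+r'')\varpi)$ with $r,r',r''\in\mathcal O_0$. Since
$p\in\varpi^2\mathcal O$, the element $(\zeta^i,\zeta^j,\zeta^l)$ lies in $R_1$ only if
$l\equiv i+j$ modulo $p$. Hence $\mu(R_1)=\pm\lan a,b\ran\simeq\mu(R_2)$, and
\[
T_{R_1}\simeq T_{R_2}\simeq\z/4\oplus(\z/p)^3 .
\]
The three projections $R_1\arr\mathcal O$ send
$i\lan a,p,a\ran+j\lan a,p,b\ran+l\lan b,p,b\ran$ to $\lan\zeta,p,\zeta\ran$
multiplied by $i$, $l$ and $i+j+l$. Each is injective on $\z/4$. As $\theta$ is
injective for $\mathcal O$, it is injective for $R_1$, although $\mu(R_1)$ is not
cyclic. In $R_2$ we have $(a-1)(b-1)=0$ and $ab=(\zeta,\zeta)$, so $\theta$ kills
$\lan a,p,b\ran$. The two projections to $\mathcal O$ show that it kills only the
multiples of this element. Thus the kernel of $\Ki\arr B$ has order $4p^3$ for
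$R_1$ and $4p^2$ for $R_2$.
\end{exa}

\begin{thm}\label{injective}
Let $R$ be a ring with many units.
\par {\rm (i)} If every finite subgroup of $\mu(R)$ is cyclic, then $\theta$ is injective.
\par {\rm (ii)} If $R$ has a nonzero nilpotent element of finite additive order,
then the kernel of $\theta$ is infinite.
\par {\rm (iii)} If $R$ is a $\q$-algebra or has positive characteristic, then
the converse of {\rm (i)} holds.
\end{thm}
\begin{proof}
(i) We treat one prime $\ell$ at a time, and may assume there is $\zeta\in\rr$ of
order $\ell$. Suppose that $\zeta-1$ is nilpotent, and let $\epsilon$ be its last
nonzero power. Then $\epsilon^2=0$ and $\ell\epsilon=\epsilon\sum_{i<\ell}\zeta^i=0$.
So $1+R\epsilon\simeq R/\mathrm{Ann}(\epsilon)$ is an infinite group of exponent
$\ell$, contrary to the hypothesis. Hence there is a homomorphism to an infinite
field $F$ that does not send $\zeta$ to $1$. It is injective on
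$\mu_{\ell^\infty}(R)$. By Corollary~\ref{sym}(i) and Theorem~\ref{known} for $F$, the
map $\theta$ is injective on the $\ell$-primary part of $T_R$.

(ii) There are a prime $p$ and an element $\epsilon\neq0$ with
$\epsilon^2=p\epsilon=0$. Take $n=p$. For a square matrix $X$ over $R$ put
$Z(X)=q(1+\epsilon X)$.

Suppose $X=\sum_{j\in J}X_j$. The matrices $1+\epsilon X_j$ commute and define a
representation of $G^J$. Each K\"unneth summand of $H_3(G^J)$ involves at most three
factors. By inclusion and exclusion, $Z(X)$ is therefore an integral combination
of the elements $Z(\sum_{j\in J'}X_j)$ with $|J'|\leq3$. The coefficients do not
depend on the $X_j$.

Apply this to $X=Y_\phi$, where $\phi=Y^e+z_2Y^{e-2}+\dots+z_e$ and the $X_j$ are the
individual entries of $X$ on the subdiagonal and in the last column. View these
entries as the edges of a directed graph. Every cycle through the edge $-z_k$ has
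at least $k$ edges. So for $k\geq4$ this edge lies on no cycle of a subgraph with
at most three edges. After a permutation of the basis, the corresponding matrix is
block triangular, with $-z_k$ outside the diagonal blocks. By Lemma~\ref{q}(ii),
$Z(Y_\phi)$ does not depend on $z_k$ for $k\geq4$.

The matrix $Y_\phi$ has trace zero, so $\det(1+\epsilon Y_\phi)=1$. Lemma~\ref{q} now
gives $Z(Y_{\phi\phi'})=Z(Y_\phi)+Z(Y_{\phi'})$ for polynomials of this form. Taking
$\phi'=Y$ shows that $Z(Y_\phi)$ does not depend on the degree $e$. The
coefficients $z_2$ and $z_3$ add under products. So $Z(Y_\phi)=\bar Z(z_2,z_3)$ for
an additive map $\bar Z:R^2\arr\Ki(R)$, whose image is killed by $p$.

Write $(x,y)=\lan1+x\epsilon,p,1+y\epsilon\ran$, and take $\phi=(Y-x)(Y-y)(Y+x+y)$.
By Lemma~\ref{q}(iv),
\begin{equation}\label{cubic}
\theta\big((x,x)+(x,y)+(y,y)\big)=\bar Z\big(x^2+xy+y^2,\,-xy(x+y)\big).
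\end{equation}
The ring $R/\mathrm{Ann}(\epsilon)$ has an infinite residue field of characteristic
$p$. So for every $k$ there is $c\in R$ such that
$\epsilon,c\epsilon,\dots,c^{k-1}\epsilon$ are linearly independent over $\F_p$. Let
$x=c^i$ and $y=c^j$, with $0\leq i<j<k$. By Corollary~\ref{sym}, the resulting
$\binom k2$ elements $(x,x)+(x,y)+(y,y)$ are linearly independent. By
\eqref{cubic}, their images lie in the span of the $5k$ elements $\bar Z(c^s,0)$
with $s<2k$ and $\bar Z(0,c^s)$ with $s<3k$. So $\ker\theta$ contains an
$\F_p$-vector space of dimension at least $\binom k2-5k$, for every $k$.

(iii) Suppose $\rr$ contains $V\simeq(\z/\ell)^2$ for a prime $\ell$. Write
$R=R'\times R''$, with $\ell$ invertible in $R'$ and nilpotent in $R''$. If some
$v\in V$ has image $v''\neq1$ in $R''$, then $v''-1$ is nilpotent of finite additive
order, and (ii) applies.

Otherwise $V$ embeds in $R'$. The ring $\z[1/\ell][V]$ is the product of $\z[1/\ell]$
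and of one copy of $\z[1/\ell,\zeta_\ell]$ for each subgroup $H\se V$ of order
$\ell$. Let $e_H\in R'$ be the image of the corresponding idempotent. If only one
$e_H$ were nonzero, or none, then a subgroup of order $\ell$ would map to $1$. So
there are $H\neq H'$ with $e_H,e_{H'}\neq0$. Choose $v\in V$ outside $H\cup H'$, and put
\[
a=1+e_H(v-1),\qquad b=1+e_{H'}(v-1).
\]
These are independent elements of order $\ell$, so $\lan a,\ell,b\ran\neq0$. We have
$b=1$ in $e_HR$ and $a=1$ in $(1-e_H)R$. Since $\Ki$ commutes with finite products
of rings, $\theta\lan a,\ell,b\ran=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bloch group of truncated polynomial rings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Theorem \ref{main}, a function on flattenings that respects the relations of
$\hp(R,E)$ gives an invariant of $\Ki(R)$. We use such an invariant to show that
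classes survive. It is defined by lifting to a thickening of $R$, as is the
additive dilogarithm of \cite{unver}.

\begin{thm}\label{truncated}
Let $R_0$ be an admissible domain of characteristic $p$. Let
$R=R_0[t_1,\dots,t_r]/\mathfrak a$, where $\mathfrak a$ is a proper ideal generated by
monomials in the $t_i$, and let $I=(t_1,\dots,t_r)\se R$. Suppose that $I^m=0$, where
$m\geq2$ and $p\geq3(m-1)$. Then $T_R\simeq T_{R_0}\oplus\Sym^2_{\F_p}I$, and
$\ker\theta$ is the kernel of the multiplication map $\Sym^2_{\F_p}I\arr I^2$. Hence
there is an exact sequence
\[
0\arr\tors(\mu(R_0),\mu(R_0))^\sim\oplus I^2\arr\Ki(R)\arr B(R)\arr0 .
\]
\end{thm}
\begin{proof}
The ring $R$ is admissible, $p$ is odd, and $p>m$. Put $\exp(x)=\sum_{i<p}x^i/i!$.
This gives an isomorphism $I\simeq1+I$, and $\mu(R)=\mu(R_0)\times(1+I)$. The
description of $T_R$ follows from Corollary~\ref{sym}, with $x\cdot y$ corresponding to
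\[
(x,y):=\lan\exp x,\,p,\,\exp y\ran .
\]
Since $R_0$ is a retract of $R$, the map $\theta$ is injective on $T_{R_0}$, the part of
$T_R$ prime to $p$. It remains to find the kernel on $\Sym^2I$.

\emph{Step 1: $\theta(x,y)$ is an additive function of $xy$.} Let $W$ be the set of
polynomials $w=1+z_2X^2+\dots+z_{m-1}X^{m-1}$ with $z_k\in I^k$. As $I^m=0$, this is a
group under multiplication. For $m-1\leq e\leq2(m-1)$ put $\phi=Y^ew(1/Y)$. This
monic polynomial divides $Y^{e+m-1}$, as one sees by using $w^{-1}$. So
$Y_\phi^p=0$, and $g=\exp(Y_\phi)$ satisfies $g^p=1$.

We also have $\det g=1$. Indeed, the coefficient of $s^k$ in $\det\exp(sY_\phi)$ is a
polynomial of weight $k$ in the $z_j$, where $z_j$ has weight $j$. For $k\geq m$ it
lies in $I^k=0$. For $0<k<p$ it is the coefficient of $s^k$ in
$\exp(s\,\mathrm{tr}\,Y_\phi)=1$.

Put $Z(w)=q(g)$, with $n=p$. By Lemma~\ref{q}, this does not depend on $e$.
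Multiplying two polynomials $\phi$ of degree $m-1$ shows that $Z:W\arr\Ki(R)$ is a
homomorphism. For $\nu\in\F_p^\times$, replacing $w(X)$ by $w(\nu X)$ replaces
$Y_\phi$ by a conjugate of $\nu Y_\phi$, and so replaces $g$ by a conjugate of
$g^\nu$. Hence $Z(w(\nu X))=\nu^2Z(w)$.

The logarithm identifies $W$ with $\bigoplus_{k=2}^{m-1}I^kX^k$, and $\nu$ acts on the
$k$-th summand as $\nu^k$. For $2<k<m$ we have $0<k-2<p-1$, so $Z$ kills that summand.
Thus $Z(w)=\bar Z(z_2)$ for an additive map $\bar Z:I^2\arr\Ki(R)$. Now take
$w=1-x^2X^2$ with $x\in I$, and $e=2(m-1)$. Then $\phi=(Y-x)(Y+x)Y^{e-2}$, so
Lemma~\ref{q} gives $\bar Z(-x^2)=\theta(x,-x)$. As $p$ is odd, polarization yields
$\theta(x,y)=\bar Z(xy)$.

\emph{Step 2: $\bar Z$ is injective.} By naturality of $\theta$, we may replace $R_0$ by
an algebraically closed field $F$ containing it. Let
$\tilde R=W_2(F)[t_1,\dots,t_r]/\mathfrak a$, where $W_2(F)$ is the ring of Witt vectors
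of length two. Then $\tilde R/p\tilde R=R$, and multiplication by $p$ identifies $R$
with $p\tilde R$. Choose a surjection $\tilde\pi:E\arr\tilde R^\times$ with $E$ free,
and let $\pi:E\arr\rr$ be its reduction.

For $x\in N$ and for a flattening $(u,v)$, define $l(x)$ and $h(u,v)$ in $R$ by
\[
\tilde\pi(x)=1+p\,l(x),\qquad\tilde\pi(u)+\tilde\pi(v)=1+p\,h(u,v).
\]
The map $l$ is additive. Let $\Delta=\sum t_i\,\partial/\partial t_i$ be the Euler
derivation of $R$. Writing $a=\pi(u)$, put
\[
\rho(x\otimes u)=l(x)\frac{\Delta a}{a},\qquad
\rho[u,v]=-h(u,v)\frac{\Delta a}{a(1-a)} .
\]
The first formula, in which $u\in E$ is arbitrary, vanishes on $N\otimes N$. So it is
defined on $(N\otimes E)_\sigma$. For $x,y\in N$ we have
\[
h(u+x,v)=h(u,v)+a\,l(x),\qquad h(u,v+y)=h(u,v)+(1-a)\,l(y).
\]
Hence $\rho$ respects \eqref{shift}.

To evaluate $\rho$ on $\widehat F(a,b)$, lift $a,b$ to $\tilde a,\tilde b\in\tilde R$. By
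Lemma~\ref{Qhat} we may choose $\mathbf e$ with
$\tilde\pi(\mathbf e)=(\tilde a,1-\tilde a,\tilde b,1-\tilde b,\tilde a-\tilde b)$. Then $h$
vanishes on all five flattenings. So $\rho$ defines a homomorphism $\hp(R,E)\arr R$.
By Theorem~\ref{main} it restricts to $\Ki(R)$.

Let $x,y\in I$, with lifts $\tilde x,\tilde y\in(t_1,\dots,t_r)\tilde R$. Choose
$u,v\in E$ with $\tilde\pi(u)=\exp\tilde x$ and $\tilde\pi(v)=\exp\tilde y$. Then
$\tilde\pi(pu)=\exp(p\tilde x)=1+p\tilde x$, so $l(pu)=x$. Likewise $l(pv)=y$. Therefore
\[
\rho(\theta(x,y))=\rho(pu\otimes v+pv\otimes u)=x\,\Delta y+y\,\Delta x=\Delta(xy).
\]
Thus $\rho\circ\bar Z=\Delta$ on $I^2$. The nonzero monomials of $I$ have degree between
$1$ and $m-1<p$, so $\Delta$ is injective on $I$. This completes the proof.
\end{proof}

\begin{cor}
{\rm (i)} If $R_0$ is an admissible domain of odd positive characteristic and
$R_0[\epsilon]$ is its ring of dual numbers, then there is an exact sequence
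\[
0\arr\tors(\mu(R_0),\mu(R_0))^\sim\arr\Ki(R_0[\epsilon])\arr B(R_0[\epsilon])\arr0 .
\]
In particular the summand $T_\epsilon$ of \cite[Proposition 5.6]{mm} maps to zero.
\par {\rm (ii)} Let $m\geq2$, and let $q>9$ be a power of a prime $p\geq3(m-1)$. Then
\[
\big|B(\F_q[t]/(t^m))\big|=q^m(q+1)/2 .
\]
\end{cor}
\begin{proof}
Part (i) is the case $m=2$ of Theorem \ref{truncated}. For (ii), put
$R=\F_q[t]/(t^m)$. By Quillen's computation of $K_\ast(\F_q)$ and the theorem of
Hesselholt and Madsen \cite{hm}, we have $K_2(R)=0$ and
$|K_3(R)|=(q^2-1)q^{2(m-1)}$. So $\Ki(R)=K_3(R)$. By Theorem~\ref{truncated}, the
kernel of $\Ki(R)\arr B(R)$ has order $2(q-1)q^{m-2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
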